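\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}

\title{On the geometric invariance of being a torsion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  It is an open question whether a finitely generated group that is
  quasi-isometric to a torsion group must be a torsion group.  We give
  a positive answer for groups with isomorphic Cayley graphs, for
  commable groups, and whenever the two groups generate a uniform
  group of quasi-isometries.  We also show that if one lattice in a
  locally compact group is a torsion group, then so are all the
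  others.  The question for arbitrary quasi-isometries is not settled
  here.
\end{abstract}

\section{Introduction}

Infinite finitely generated torsion groups have been known since the
work of Golod in the 1960s~\cite{golod}, but as far as we are aware it
is still unknown whether being a torsion group is invariant under
quasi-isometry.  See~\cite[ch.~IV]{harpe} for background on questions
of this kind.

When an algebraic property has turned out not to be geometric, the
quasi-isometry responsible has often been of a very special type.  The
simple groups of Burger and Mozes act geometrically on the same spaces
as products of free groups~\cite{bm}.  Dyubina's examples, which
concern virtual solubility and virtual torsion-freeness, have
isomorphic Cayley graphs~\cite{dyubina}.  It is natural to look for a
similar example for torsion, especially since every infinite finitely
generated torsion group has a Cayley graph with uncountably many
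automorphisms~\cite[lemma~6.1]{st}.  Our aim is to show that there is
no such example.

\begin{theorem}\label{thm:graph}
  Let $X$ be a connected locally finite graph on which a torsion group
  acts with finitely many orbits of vertices.  Then every orbit of
  every automorphism of $X$ is finite.
\end{theorem}

Thus a finitely generated group is a torsion group if and only if no
automorphism of its Cayley graph has an infinite orbit, a condition
that makes no reference to the labels on the edges.
Theorem~\ref{thm:graph} is a consequence of the following statement,
in which torsion plays no part.

\begin{theorem}\label{thm:closing}
  Let $\Gamma$ act with finitely many orbits of vertices on a
  connected locally finite graph $X$.  For each $g\in\Aut(X)$ and each
  finite set $F$ of vertices, there exist $n>0$, $\gamma\in\Gamma$ and
  $a\in\Aut(X)$ such that
  \[\gamma^k a(x)=a\,g^{nk}(x)\qquad\text{for all $k\in\zz$ and all $x\in F$.}\]
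\end{theorem}

For spaces other than graphs we need some terminology.  Let $G$ be a
locally compact group.  An element of $G$ is \emph{elliptic} if it
generates a relatively compact subgroup.  We call $G$ \emph{periodic}
if it has a compact open subgroup and all of its elements are
elliptic, so that the periodic discrete groups are the torsion groups.
A subgroup $\Gamma\leq G$, not necessarily closed, is \emph{cobounded}
if $G=\Gamma K$ for some compact set $K$.  Following
Cornulier~\cite{commable}, \emph{commability} is the equivalence
relation on locally compact groups generated by the existence of a
continuous proper homomorphism with cobounded image.

\begin{theorem}\label{thm:lc}
  A locally compact group is periodic if it contains a torsion
  subgroup that is either cobounded or a lattice.  A locally compact
  group that is commable with a periodic group is periodic.
\end{theorem}

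\begin{corollary}\label{cor:lc}
  Let $\Gamma$ and $\Lambda$ be discrete groups, with $\Gamma$ a
  torsion group.  Then $\Lambda$ is a torsion group in each of the
  following cases:
  \begin{itemize}
  \item $\Gamma$ and $\Lambda$ have isomorphic Cayley graphs for some
    finite generating sets;
  \item $\Gamma$ and $\Lambda$ act properly and cocompactly by
    isometries on the same proper metric space;
  \item $\Gamma$ and $\Lambda$ are commable;
  \item $\Gamma$ and $\Lambda$ are lattices, uniform or not, in the
    same locally compact group.
  \end{itemize}
\end{corollary}

Our last result does not assume that any locally compact group is
given.  It concerns quasi-actions, whose definition is recalled in
Section~\ref{sec:back}.

\begin{theorem}\label{thm:quasi}
  Suppose that a group $G$ quasi-acts on a connected locally finite
  graph, and that some torsion subgroup of $G$ quasi-acts properly and
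  coboundedly.  Then every cyclic subgroup of $G$ has bounded orbits.
\end{theorem}

A quasi-isometry $\phi:\Lambda\rightarrow\Gamma$ of finitely generated
groups, with quasi-inverse $\psi$, gives a quasi-action of $\Lambda$
on $\Gamma$ in which $\lambda$ sends $x$ to $\phi(\lambda\psi(x))$.
Say that $\phi$ is \emph{tame} if this quasi-action and the left
translation action of $\Gamma$ extend to a quasi-action of the free
product $\Gamma*\Lambda$.  Informally, the two groups are required to
generate a group of quasi-isometries with uniform constants.

\begin{corollary}\label{cor:quasi}
  If there is a tame quasi-isometry from $\Lambda$ to a torsion group,
  then $\Lambda$ is a torsion group.
\end{corollary}

These results fall short of a full answer to the question with which
we began.  Quasi-isometric groups need not be commable, as an example
of Carette and Tessera shows~\cite{survey}, and our methods say
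nothing about a quasi-isometry that is not tame.  What we prove is
that any counterexample must consist of two groups that are not
commable and between which no quasi-isometry is tame.

The proofs rest on a shadowing lemma, Lemma~\ref{lem:shadow}, that is
not new.  It is a form of the first step in Willis's construction of
tidy subgroups~\cite{willis}, and it is close to M\"oller's
description of those subgroups in terms of highly arc-transitive
digraphs~\cite{moller} and to a lemma of Caprace, Reid and
Willis~\cite{crw}.  The closest earlier results that we know are
Willis's theorem that the elliptic elements of a totally disconnected
locally compact group form a closed set~\cite{willistwo}, and Reid's
comparison of the contraction groups of a group with those of a
cocompact subgroup~\cite{reid}.  We combine shadowing with a
recurrence argument, of the kind used by Swenson to find elements of
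infinite order in CAT(0) groups~\cite{swenson}.  To pass from
quasi-actions to locally compact groups we use Hrushovski's theorem on
approximate subgroups~\cite{hrushovski}.  The idea of attaching a
locally compact group to a quasi-action was developed, under an extra
hypothesis, by Margolis~\cite{margolis}.

Section~\ref{sec:back} collects the results that we quote.  Theorems
\ref{thm:graph}~and~\ref{thm:closing} are proved in
Section~\ref{sec:closing}, Theorem~\ref{thm:lc} in
Section~\ref{sec:lie}, and Theorem~\ref{thm:quasi} in
Section~\ref{sec:quasi}.  Section~\ref{sec:examples} contains some
examples, and in Section~\ref{sec:apps} we apply
Theorem~\ref{thm:closing} to elements of infinite order.

\section{Background}\label{sec:back}

We identify a connected graph $X$ with its vertex set, equipped with
the path metric.  If $X$ is locally finite, then $\Aut(X)$ is a
locally compact group for the topology of pointwise convergence, and
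the pointwise stabilizer of any non-empty finite set is compact and
open.  A subgroup $\Gamma\leq\Aut(X)$ with finitely many orbits is
cobounded.  Indeed, if $x_1,\ldots,x_r$ represent the orbits, then
$\Aut(X)=\Gamma K$, where $K$ is the compact set of automorphisms that
send $x_1$ to some $x_i$.

\begin{lemma}\label{lem:cobounded}
  Let $\Gamma$ be a subgroup of a group $G$, and suppose that
  $G=\Gamma K$ for some subset $K$.
  \begin{enumerate}
  \item If $K$ meets only finitely many left cosets of a subgroup $O$,
    then there is a finite set $F\subseteq\Gamma$ with
    $O=(\Gamma\cap O)(O\cap FK)$.
  \item If $G$ is locally compact and compactly generated and $K$ is
    compact, then $\Gamma$ has a finitely generated subgroup that is
    cobounded in $G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first part, choose $\gamma_1,\ldots,\gamma_r\in\Gamma$ to
  represent the left cosets of $O$ that meet both $K$ and $\Gamma$,
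  and let $F$ consist of their inverses.  If $x=\gamma k$ lies in $O$,
  then $k\in\gamma^{-1}O=\gamma_iO$ for some $i$, and
  $x=(\gamma\gamma_i)(\gamma_i^{-1}k)$ is a factorization of the
  required form.

  For the second part, let $S$ be a compact symmetric generating set,
  and let $W$ be a relatively compact open set containing
  $K\cup\{1\}$.  The compact set $\overline{W}S$ is covered by
  finitely many sets $\gamma W$ with $\gamma\in\Gamma$.  If $\Delta$
  is generated by these elements $\gamma$, then $\Delta WS\subseteq
  \Delta W$, and so $\Delta W=G$.
\end{proof}

In particular, a cobounded subgroup of a locally compact group meets
each open subgroup $O$ in a cobounded subgroup of $O$.

We shall use the following classical theorems.  Every locally compact
group has an open subgroup $O$ with a compact normal subgroup $W$ such
that $O/W$ is a connected Lie group (Gleason and Yamabe,
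see~\cite{tao}).  Every lattice in a connected Lie group is finitely
generated (see~\cite{gs}).  Every finitely generated torsion subgroup
of a real general linear group is finite (Schur).  Every finitely
generated group of polynomial growth is virtually
nilpotent~\cite{gromov}, and hence is finite if it is a torsion group.
Finally, a compactly generated locally compact group with a closed
cocompact abelian normal subgroup has polynomial growth, in the sense
that the Haar measure of $Z^m$ is bounded by a polynomial in $m$ for
each compact set $Z$~\cite{guivarch}.

The rest of this section is needed only for Theorem~\ref{thm:quasi}.
A \emph{quasi-action} of a group $G$ on a metric space $X$ is a
function $(g,x)\mapsto g\cdot x$ for which there is a constant $c\geq
1$ with
\[d(g\cdot x,g\cdot y)\leq c\,d(x,y)+c,\qquad
  d(1\cdot x,x)\leq c,\qquad
  d(g\cdot(h\cdot x),gh\cdot x)\leq c\]
for all $g,h\in G$ and $x,y\in X$.  Fix $o\in X$, and say that
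$S\subseteq G$ is \emph{bounded} if $S\cdot o$ is bounded.  This does
not depend on $o$.  A subgroup $\Gamma$ quasi-acts \emph{properly} if
its bounded subsets are finite, and \emph{coboundedly} if every point
of $X$ lies within some fixed distance of $\Gamma\cdot o$.

An \emph{approximate subgroup} is a symmetric subset $A$ of a group
such that $1\in A$ and $A^2$ is covered by finitely many left
translates of $A$.  The next theorem is due to
Hrushovski~\cite{hrushovski}; there is another proof in~\cite{kp}.

\begin{theorem}\label{thm:model}
  Suppose that $G$ is generated by an approximate subgroup $A$.  Then
  there are a locally compact group $H$, a compact subset $C\subseteq
  H$ that is invariant under conjugation, and a function
  $f:G\rightarrow H$ with the following properties.
  \begin{itemize}
  \item For all $x,y\in G$, we have $f(xy)\in f(x)f(y)C$.
  \item A subset $S\subseteq G$ is contained in a power of $A$ if and
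    only if $f(S)$ is relatively compact.
  \end{itemize}
\end{theorem}

We may assume in addition that the closed normal subgroup $N$
generated by $C$ is abelian.  To see this, note that $N$ is compactly
generated, since it is generated by $C$ together with any compact
neighbourhood of the identity in $N$.  In a compactly generated
locally compact group, the elements whose conjugacy classes are
relatively compact form a closed subgroup~\cite[section~2]{commable}.
Hence every conjugacy class of $N$ is relatively compact.  In a
compactly generated group with this property, the closure of the
commutator subgroup is compact~\cite{gm}.  Factoring out this compact
normal subgroup of $H$ does not affect the two properties in the
theorem.

\section{Closing up orbits}\label{sec:closing}

As explained in the introduction, the following lemma is essentially
due to Willis.  We include the short proof.

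\begin{lemma}\label{lem:shadow}
  Let $U$ be a compact open subgroup of a locally compact group $G$,
  and let $g\in G$.  There is an open subgroup $V\leq U$ with the
  following property.  Whenever $(a_j)_{j\in\zz}$ is a sequence in $G$
  with $a_j^{-1}a_{j+1}\in VgV$ for all $j$, there exists $a\in G$
  with $a_jV=ag^jV$ for all $j$.
\end{lemma}

\begin{proof}
  Define
  \[U_m=\bigcap_{i=0}^m g^{-i}Ug^i,\qquad U_\infty=\bigcap_{m\geq 0}U_m,\]
  and note that $g^iU_\infty g^{-i}\subseteq U_\infty$ for each $i\geq
  0$.  The compact sets $g^{-1}U_mg$ form a decreasing sequence whose
  intersection lies in the open set $g^{-1}U_\infty gU$.  Hence
  $g^{-1}U_mg\subseteq g^{-1}U_\infty gU$ for some $m$, and we let
  $V=U_m$.  Given $v\in V$, write $g^{-1}vg=g^{-1}wgu$ with $w\in
  U_\infty$ and $u\in U$.  Then
  \[u=g^{-1}w^{-1}vg\in U\cap g^{-1}Vg=U_{m+1}\subseteq V,\]
  and $vg=wgu$.  This shows that $VgV=U_\infty gV$.

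  Now take a sequence $(a_j)$ as in the statement, and suppose that
  $a\in G$ satisfies $a_jV=ag^jV$ for $r\leq j\leq s$.  Since
  \[a_{s+1}\in a_sVgV=ag^sVgV=ag^sU_\infty gV,\]
  there is $w\in U_\infty$ with $a_{s+1}V=ag^swgV$.  Put
  $a'=ag^swg^{-s}$, so that $a'g^{s+1}V=a_{s+1}V$.  For $j\leq s$ the
  element $g^{s-j}wg^{j-s}$ lies in $U_\infty\subseteq V$, and so
  \[a'g^jV=ag^j(g^{s-j}wg^{j-s})V=ag^jV.\]
  Thus $a_jV=a'g^jV$ for $r\leq j\leq s+1$.  When $r=s$ we may take
  $a=a_rg^{-r}$, and it follows by induction that for each $t\geq 0$
  the set
  \[\bigcap_{|j|\leq t}a_jVg^{-j}\]
  is non-empty.  These sets are compact and nested, and any point of
  their intersection has the required property.
\end{proof}

\begin{proposition}\label{prop:closing}
  Let $U$ be a compact open subgroup of a locally compact group $G$,
  and let $\Gamma\leq G$ be either cobounded or a lattice.  For each
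  $g\in G$ there exist $n>0$, $\gamma\in\Gamma$ and $a\in G$ such that
  $\gamma^kaU=ag^{nk}U$ for all $k\in\zz$.
\end{proposition}

\begin{proof}
  Let $V$ be given by Lemma~\ref{lem:shadow}.  We first find $n>0$,
  $\gamma\in\Gamma$ and $b\in G$ with
  \[b^{-1}\gamma b\in g^nV.\]
  If $\Gamma$ is cobounded, there are only finitely many double cosets
  $\Gamma xV$.  Hence $g^j=\gamma g^iv$ for some $i<j$,
  $\gamma\in\Gamma$ and $v\in V$, and we take $n=j-i$ and $b=g^i$.  If
  $\Gamma$ is a lattice, the images in $\Gamma\backslash G$ of the
  sets $Vg^i$ all have the same positive measure, and so two of them
  meet.  Hence $\gamma vg^i=v'g^j$ for some $i<j$, $\gamma\in\Gamma$
  and $v,v'\in V$, and we take $n=j-i$ and $b=v'$.

  Define a sequence in $G$ by $a_{nk+i}=\gamma^kbg^i$, for $k\in\zz$
  and $0\leq i<n$.  The element $a_j^{-1}a_{j+1}$ is equal to $g$
  unless $n$ divides $j+1$, in which case it is equal to
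  $g^{1-n}b^{-1}\gamma b\in gV$.  By Lemma~\ref{lem:shadow} there is
  $a\in G$ with $\gamma^kbV=ag^{nk}V$ for all $k$.  The case $k=0$
  gives $bV=aV$, and so $\gamma^kaV=ag^{nk}V$ for all $k$.  Since
  $V\leq U$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:closing} and \ref{thm:graph}]
  We may replace $\Gamma$ by its image in $\Aut(X)$, which is
  cobounded, and we may assume that $F$ is non-empty.
  Theorem~\ref{thm:closing} is the case of
  Proposition~\ref{prop:closing} in which $U$ is the pointwise
  stabilizer of $F$.  For Theorem~\ref{thm:graph}, take $F=\{x\}$.  If
  $\gamma^k=1$ with $k>0$, then $g^{nk}(x)=x$.
\end{proof}

\section{Reduction to groups with compact open subgroups}\label{sec:lie}

To apply Proposition~\ref{prop:closing} in a general locally compact
group, we must first show that a compact open subgroup exists.

\begin{lemma}\label{lem:lie}
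  Let $\Delta$ be a finitely generated subgroup of a connected Lie
  group $L$, and let $M\leq L$ be a compact subgroup normalized by
  $\Delta$.  If every element of $\Delta$ has a positive power in $M$,
  then $\Delta\cap M$ has finite index in $\Delta$.
\end{lemma}

\begin{proof}
  Let $\Ad$ be the adjoint representation of $L$, whose kernel is the
  centre $Z$.  The compact linear group $\Ad(M)$ is real algebraic.
  By Chevalley's theorem, its normalizer in the general linear group
  has a finite-dimensional real representation with kernel $\Ad(M)$.
  The image of $\Delta$ in this representation is a finitely generated
  torsion group, so it is finite by Schur's theorem.  Hence some
  finite-index subgroup $\Delta_1\leq\Delta$ is contained in $MZ$.
  Now $\Delta_1/(\Delta_1\cap M)$ is a finitely generated abelian
  torsion group, and so is finite.
\end{proof}

\begin{proposition}\label{prop:periodic}
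  Let $\Gamma$ be a subgroup of a locally compact group $G$.  Then $G$
  is periodic in each of the following cases:
  \begin{enumerate}
  \item $\Gamma$ is a torsion group and is cobounded;
  \item $\Gamma$ is a torsion group and is a lattice;
  \item $\Gamma$ is closed, periodic and cobounded.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Choose an open subgroup $O\leq G$ with a compact normal subgroup $W$
  such that $L=O/W$ is a connected Lie group, and let $\Sigma$ be the
  image of $\Gamma\cap O$ in $L$.  We claim that $L$ is compact.

  In the first case, Lemma~\ref{lem:cobounded} shows that $\Sigma$
  contains a finitely generated subgroup $\Delta$ that is cobounded in
  $L$.  By Lemma~\ref{lem:lie} with $M=\{1\}$, the group $\Delta$ is
  finite, and so $L$ is compact.

  In the second case $\Gamma\cap O$ is a lattice in $O$, and since $W$
  is compact, $\Sigma$ is a lattice in $L$.  It is therefore finitely
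  generated, and so finite by Lemma~\ref{lem:lie}.  Hence $L$ has
  finite Haar measure and is compact.

  In the third case $\Sigma$ is a closed subgroup of $L$, isomorphic
  to the quotient of $\Gamma\cap O$ by a compact normal subgroup.
  Thus $\Sigma$ is a periodic Lie group.  Its identity component $M$
  is compact and open in $\Sigma$, and $\Sigma/M$ is a torsion group.
  As in the first case, $\Sigma$ contains a finitely generated
  subgroup $\Delta$ that is cobounded in $L$.  By Lemma~\ref{lem:lie},
  $\Delta$ is relatively compact, and so $L$ is compact.

  This proves the claim, and so $O$ is a compact open subgroup of $G$.
  Given $g\in G$, Proposition~\ref{prop:closing} provides $n>0$,
  $\gamma\in\Gamma$ and $a\in G$ with
  \[\langle g^n\rangle\subseteq a^{-1}\langle\gamma\rangle aO.\]
  In all three cases $\gamma$ is elliptic.  Hence $g^n$ is elliptic,
  and so is $g$.
\end{proof}

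\begin{proof}[Proof of Theorem~\ref{thm:lc}]
  The first statement is contained in
  Proposition~\ref{prop:periodic}.  For the second, let
  $\theta:H\rightarrow G$ be a continuous proper homomorphism with
  cobounded image.  If $G$ is periodic then so is $H$, because inverse
  images of compact sets are compact.  If $H$ is periodic, then
  $\theta(H)$ is a closed subgroup isomorphic to the quotient of $H$
  by a compact normal subgroup.  It is therefore periodic, and the
  third case of Proposition~\ref{prop:periodic} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
  The first case is an instance of the second.  In the second case the
  isometry group of the space is locally compact, and each of the two
  groups maps to it properly with cobounded image, so this is an
  instance of the third.  The last two cases follow from
  Theorem~\ref{thm:lc}, since an elliptic element of a discrete
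  subgroup has finite order.
\end{proof}

\section{Quasi-actions}\label{sec:quasi}

Throughout this section $G$ quasi-acts on a connected locally finite
graph $X$ with base vertex $o$, and $\Gamma\leq G$ is a torsion
subgroup that quasi-acts properly and coboundedly.

\begin{lemma}\label{lem:approx}
  Products and inverses of bounded subsets of $G$ are bounded.  There
  is an approximate subgroup $A$ that generates $G$, such that
  $G=\Gamma A$ and such that a subset of $G$ is bounded if and only if
  it is contained in a power of $A$.
\end{lemma}

\begin{proof}
  Write $|g|$ for $d(o,g\cdot o)$.  Applying $g^{-1}$ to the points
  $g\cdot o$ and $h\cdot o$ gives
  \[|g^{-1}h|\leq c\,d(g\cdot o,h\cdot o)+4c.\]
  Hence $S^{-1}T$ is bounded whenever $S$ and $T$ are, which implies
  the first statement.

  Choose $r$ so that every vertex is within distance $r$ of
  $\Gamma\cdot o$.  Let $B$ be the set of $g\in G$ with $|g|\leq
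  c(2r+1)+4c$, and let $A=B\cup B^{-1}$.  Then $A$ is bounded,
  symmetric and contains~$1$, and $g^{-1}h\in A$ whenever $d(g\cdot
  o,h\cdot o)\leq 2r+1$.  In particular $G=\Gamma A$.  Given $g\in G$,
  take an edge path $o=x_0,\ldots,x_m=g\cdot o$, and choose
  $\gamma_i\in\Gamma$ with $d(\gamma_i\cdot o,x_i)\leq r$.  The
  elements $\gamma_0$, $\gamma_i^{-1}\gamma_{i+1}$ and
  $\gamma_m^{-1}g$ all lie in $A$, and so $A$ generates $G$.

  If $S$ is bounded, then $S\cdot o$ is finite because $X$ is locally
  finite.  All elements that send $o$ to a given vertex lie in a
  single left translate of $A$.  Hence $S$ is covered by finitely many
  left translates of $A$, and so is contained in a power of $A$.
  Conversely each power of $A$ is bounded, and the case $S=A^2$ shows
  that $A$ is an approximate subgroup.
\end{proof}

Let $f:G\rightarrow H$ and $C$ be given by Theorem~\ref{thm:model},
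chosen so that the closed normal subgroup $N$ generated by $C$ is
abelian.  A subset of $G$ is bounded if and only if its image under
$f$ is relatively compact.  The composite $\bar f:G\rightarrow H/N$ is
a homomorphism, and we let $P$ be the closure of its image.  If $K$ is
a compact neighbourhood of the identity in $P$, then
\[P=\bar f(G)K=\bar f(\Gamma)\bar f(A)K.\]
Since $\bar f(A)$ is relatively compact, the torsion group $\bar
f(\Gamma)$ is cobounded in $P$.  By Theorem~\ref{thm:lc}, $P$ is
periodic.  Fix a compact open subgroup $O\leq P$, and define
\[G_1=\bar f^{-1}(O),\qquad \Gamma_1=\Gamma\cap G_1.\]

\begin{lemma}\label{lem:locfin}
  The group $\Gamma_1$ is locally finite.
\end{lemma}

\begin{proof}
  Let $H_1$ be the inverse image of $O$ in $H$, and let $\mu$ be a
  left Haar measure on $H_1$.  The group $H_1$ contains $f(G_1)$, and
  it contains $N$ as a closed cocompact normal subgroup that is
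  abelian and compactly generated.  Hence $H_1$ has polynomial growth.

  Let $S$ be a finite symmetric subset of $\Gamma_1$ containing $1$,
  and let $Z$ be a compact symmetric neighbourhood of the identity in
  $H_1$ that contains $f(S)$ and $f(S)C$.  By induction
  $f(S^m)\subseteq Z^m$ for all $m>0$, and so the sets $f(\delta)Z$
  for $\delta\in S^m$ are all contained in $Z^{m+1}$.  If $f(\delta)Z$
  meets $f(\delta')Z$, then
  \[f(\delta^{-1}\delta')\in f(\delta)^{-1}f(\delta')C^{-1}
  \subseteq Z^2C^{-1}.\]
  The set $E=\Gamma\cap f^{-1}(Z^2C^{-1})$ is bounded, and hence is
  finite because $\Gamma$ quasi-acts properly.  No point lies in more
  than $|E|$ of the sets $f(\delta)Z$, and so
  \[|S^m|\,\mu(Z)\leq |E|\,\mu(Z^{m+1}).\]
  Thus $S$ generates a torsion group of polynomial growth, which is
  finite by Gromov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
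  Let $g\in G$.  Since $\bar f(g)$ is elliptic and $O$ is open in $P$,
  some positive power $x$ of $g$ lies in $G_1$.  It suffices to show
  that $\langle x\rangle$ is bounded.

  The relatively compact set $\bar f(A)$ meets only finitely many left
  cosets of $O$, and so $A$ meets only finitely many left cosets of
  $G_1$.  By Lemma~\ref{lem:cobounded} there is a bounded set $A_1$
  with $G_1=\Gamma_1A_1$.  For each $j\in\zz$ write $x^j=\gamma_ja_j$
  with $\gamma_j\in\Gamma_1$ and $a_j\in A_1$.  Then
  \[\gamma_j^{-1}\gamma_{j+1}=a_jxa_{j+1}^{-1}\in
  \Gamma_1\cap A_1xA_1^{-1}.\]
  The set on the right is a bounded subset of $\Gamma$, so it is
  finite, and by Lemma~\ref{lem:locfin} it generates a finite group
  $\Phi$.  Hence $\langle x\rangle$ is contained in the bounded set
  $\gamma_0\Phi A_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
  Let $\phi:\Lambda\rightarrow\Gamma$ be a tame quasi-isometry to a
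  torsion group, and apply Theorem~\ref{thm:quasi} to the quasi-action
  of $\Gamma*\Lambda$ on a Cayley graph of $\Gamma$.  For each
  $\lambda\in\Lambda$, the points $\phi(\lambda^k\psi(o))$ form a
  bounded set.  Since $\phi$ is a quasi-isometry, the set
  $\langle\lambda\rangle\psi(o)$ is bounded in $\Lambda$, and so
  $\lambda$ has finite order.
\end{proof}

\section{Some examples}\label{sec:examples}

Torsion groups with isomorphic Cayley graphs need not be
commensurable.  Let $T$ be the first Grigorchuk
group~\cite{grigorchuk}, with a finite generating set $S$.  As in
Dyubina's examples, for a finite group $A$ the Cayley graph of $A\wr
T$ with respect to $S\cup(A-\{1\})$ depends only on the order of $A$.
Hence the torsion groups $C_{60}\wr T$ and $A_5\wr T$ have a Cayley
graph in common.  The first is residually finite and the second is
not~\cite{gruenberg}.

Theorem~\ref{thm:closing} becomes false if one insists that $n=1$.
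The infinite dihedral group acts freely and transitively on the
vertices of a line, but none of its elements has an orbit
$(x_k)_{k\in\zz}$ that runs through the vertices in order.

The uniformity of the constants in Theorem~\ref{thm:quasi} cannot be
dropped.  Let $(x_k)_{k\in\zz}$ be a bi-infinite geodesic in a Cayley
graph of an infinite finitely generated torsion group.  The
permutation that sends each $x_k$ to $x_{k+1}$ and fixes every other
vertex is bi-Lipschitz, and it has an unbounded orbit.  So the
analogue of Theorem~\ref{thm:graph} for single quasi-isometries fails
for every infinite finitely generated torsion group.

\section{Two applications}\label{sec:apps}

Theorem~\ref{thm:closing} shows that the unlabelled Cayley graph
records more than the existence of infinite cyclic subgroups.  Up to
finite index, it also records how they lie in the group.

\begin{proposition}
  Suppose that $\Gamma$ and $\Lambda$ have isomorphic Cayley graphs
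  for some finite generating sets.  For each $\lambda\in\Lambda$ there
  exist $n>0$, $\gamma\in\Gamma$ and an isomorphism between these
  graphs that sends $\lambda^{nk}$ to $\gamma^k$ for every $k\in\zz$.
  Consequently $\Gamma$ contains an undistorted infinite cyclic
  subgroup if and only if $\Lambda$ does, and likewise for distorted
  infinite cyclic subgroups and for Morse elements.
\end{proposition}

\begin{proof}
  Let both groups act freely and transitively on one graph $X$, and
  let $x$ and $y$ be the vertices that correspond to the identity
  elements of $\Lambda$ and $\Gamma$ respectively.  Apply
  Theorem~\ref{thm:closing} with $g=\lambda$ and $F=\{x\}$, and write
  $a(x)=\delta(y)$ with $\delta\in\Gamma$.  After replacing $a$ by
  $\delta^{-1}a$ and $\gamma$ by $\delta^{-1}\gamma\delta$, we have
  $a\lambda^{nk}(x)=\gamma^k(y)$ for all $k$.  Each of the three
  properties of an element is unchanged on passing to a positive
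  power, and depends only on the sequence of its powers up to isometry
  of the graph.  The roles of the two groups may be exchanged, and the
  last statement follows.
\end{proof}

The \emph{translation length} of an automorphism $g$ of a connected
graph is the limit $\tau(g)$ of $d(x,g^k(x))/k$ as
$k\rightarrow\infty$, which does not depend on the vertex $x$.

\begin{proposition}
  Let $\Gamma$ act with finitely many orbits of vertices on a
  connected locally finite graph $X$.  Every translation length of an
  automorphism of $X$ has the form $\tau(\gamma)/n$ with
  $\gamma\in\Gamma$ and $n$ a positive integer.  Only countably many
  real numbers occur as translation lengths of automorphisms of $X$.
\end{proposition}

\begin{proof}
  In the notation of Theorem~\ref{thm:closing}, with $x\in F$, we have
  $d(x,g^{nk}(x))=d(a(x),\gamma^ka(x))$ for all $k$, and so
  $n\tau(g)=\tau(\gamma)$.  For the last statement, choose finitely
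  many vertices that represent the $\Gamma$-orbits, and for each
  vertex $v$ choose an element of $\Gamma$ that sends one of them to
  $v$.  These elements generate a countable group with finitely many
  orbits, to which the first statement applies.
\end{proof}

\end{document}
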